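\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\me}{\mathsf{e}}
\newcommand{\mv}{\mathsf{v}}
\newcommand{\ea}{\mathfrak{a}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assum}[theo]{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stochastic reaction-diffusion equations on networks: a short proof]
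{A short proof of well-posedness for stochastic reaction-diffusion equations on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study reaction-diffusion equations on a finite network with multiplicative space-time white noise on the edges and a noisy dynamic Kirchhoff law in the vertices. Kov\'acs and Sikolya showed that, for polynomial reaction terms of odd degrees with negative leading coefficients, there is a unique global solution, and that it is continuous on the graph. We give an elementary proof of their theorem, based on a weak maximum principle and one convolution estimate, both obtained from the energy form of the network. The argument also gives more: the noise coefficients may grow linearly whatever the degrees are, and the moment bound holds for every positive exponent.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
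\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\mathsf G$ be a finite connected graph with vertices $\mv_1,\dots,\mv_n$ and edges $\me_1,\dots,\me_m$, $m\ge1$. Each edge $\me_j$ is a copy of $[0,1]$ running from the vertex $\me_j(0)$ to the vertex $\me_j(1)$. For $0<t\le T$ we look for functions $u_j(t,\cdot)$ on the edges and values $r_i(t)$ in the vertices which satisfy
\begin{equation}\label{eq:net}
\left\{
\begin{aligned}
\dot u_j&=(c_ju_j')'+d_ju_j'-p_ju_j+f_j(t,x,u_j)+h_j(t,x,u_j)\,\dot w_j,
   && j=1,\dots,m,\\
u_j(t,x)&=r_i(t) &&\text{if }x\in\{0,1\},\ \me_j(x)=\mv_i,\\
\dot r_i&=[Mr]_i+[Ku]_i+g_i(t,r_i)\,\dot\beta_i, && i=1,\dots,n,\\
(u(0),r(0))&=\xi .
\end{aligned}
\right.
\end{equation}
Here $\dot w_j$ are space-time white noises, $\beta_i$ are Brownian motions, all of them independent, $M$ is a matrix coupling the vertices, and
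\[
[Ku]_i\coloneqq\sum_{j\colon\me_j(0)=\mv_i}\mu_jc_j(0)u_j'(0)
-\sum_{j\colon\me_j(1)=\mv_i}\mu_jc_j(1)u_j'(1)
\]
is the Kirchhoff flux. In the main example the $f_j$ are polynomials with random coefficients and negative leading terms, whose odd degrees $\nu_j$ may vary from edge to edge.

Such systems were studied in \cite{BMZ08} for a cubic drift and additive noise, and in \cite{CP17} for globally Lipschitz coefficients. The full problem \eqref{eq:net} was solved by Kov\'acs and Sikolya \cite[Thms.~4.7, 4.8, 4.10, 4.11]{KS21}. They take locally Lipschitz $g_i,h_j$ of growth order $\nu_{\min}/\nu_{\max}$, and an edgewise continuous $\xi$ whose supremum norm has a finite moment of order $q>4$ (or $q>2$ if all $h_j$ vanish). They obtain a unique mild solution whose space-time supremum has a finite $q$th moment, and show that it is continuous across the vertices for $t>0$. See \cite{Si23} for a related model with noise on the edges only.

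The proof in \cite{KS21} is the only one we know of. It extends the theory of Cerrai \cite{Ce03} and of Kunze and van Neerven \cite{KvN12}, and rests on stochastic evolution equations in UMD spaces \cite{vNVW08}. Its linear part uses Gaussian heat kernel bounds, analyticity of the semigroup in the supremum norm, and a description of fractional domains by the $H^\infty$-calculus and interpolation. Its nonlinear part consists of two subdifferential estimates, two successive existence theorems and a final bootstrap. The recent well-posedness theorem of Fan, Sun and Yang \cite{FSY26} on metric measure spaces assumes heat kernel estimates and globally Lipschitz coefficients, so it does not cover \eqref{eq:net}.

Our proof uses none of the tools just listed. Write the solution as $X=Y+Z$, where $Z$ collects the convolutions coming from the noise and the first order term. All the $f_j$ point towards the origin outside one interval $[-R,R]$. Where $|Y|>R+\sup|Z|$, the reaction can therefore only decrease $|Y|$, and the maximum principle gives, path by path,
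\begin{equation}\label{eq:idea}
\sup|X|\le\sup|\xi|+R+2\sup|Z| .
\end{equation}
This bound is linear and does not involve the degrees, so a single truncation and Gronwall's lemma suffice. Moreover, after a change of measure that depends only on $\xi$, the initial value has a moment of as high an order as we wish. Hence $Z$ has to be estimated only in a high moment. For this, Kolmogorov's criterion and crude bounds from the spectral theorem are enough, and they give continuity across the vertices at the same time.

Each of these devices has been used before. The reasoning behind \eqref{eq:idea} is adapted from Salins \cite{Sa21}, who controls the solution in the supremum norm by the stochastic convolution for monotone reaction terms on Euclidean domains. We carry it out by Stampacchia's truncation method \cite{St65}. The use of Kolmogorov's criterion for stochastic convolutions goes back to Walsh \cite{Wa86}; see \cite{HY17,FSY26} for singular spaces. Weighting by a function of the initial value is a familiar device for stochastic differential equations. The energy form is that of \cite{MR07,KS21}. Our contribution is to combine them into a short and complete proof for \eqref{eq:net}.

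The main result is Theorem \ref{theo:main}. It allows noise coefficients of linear growth and any $q>0$, and contains the four theorems of \cite{KS21} quoted above, see Corollary \ref{cor:KS}. The abstract Banach space theorems of \cite[Sec.~3]{KS21} are neither used nor reproved.

In Section \ref{sec:heat} we introduce the heat semigroup of the network and bound its kernel. Section \ref{sec:linear} contains the maximum principle and the convolution estimate, and Section \ref{sec:srde} applies them to \eqref{eq:net}. The routine properties of the form are verified in Appendix \ref{app:form}. In Appendix \ref{app:compare} we check that our notion of solution agrees with that of \cite{KS21}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The heat semigroup of the network}\label{sec:heat}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The linear coefficients}

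For the linear part of \eqref{eq:net} we keep the hypotheses of \cite{KS21} throughout.

\begin{assum}\label{as:lin}
For each $j$ we have $\mu_j>0$, $0<c_j\in C^1[0,1]$, $0\le p_j\in C[0,1]$, and $d_j$ is Lipschitz continuous. The matrix $M=(b_{ik})$ is real and symmetric, $b_{ik}\ge0$ for $i\ne k$, and $\kappa_i\coloneqq-\sum_{k=1}^n b_{ik}>0$ for each $i$.
\end{assum}

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the graph, these coefficients, $T$, the exponent $p$ used below and, in Section \ref{sec:srde}, the constants $R$ and $c$ of Assumptions \ref{as:nonlin}.

\subsection{Function spaces and the generator}

Let $\Lambda$ be the \emph{disjoint} union of the $m$ closed edges and the $n$ vertices. We give it the finite measure $\mu$ which is $\mu_j\,dx$ on $\me_j$ and has mass $1$ in each vertex. A real function on $\Lambda$ is a pair $U=(u,r)$ with $u=(u_1,\dots,u_m)$ and $r\in\R^n$. Put
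\begin{gather*}
\cH\coloneqq L^2(\Lambda,\mu),\qquad
\cE^c\coloneqq C(\Lambda)=(C[0,1])^m\times\R^n,\\
\cB\coloneqq\{U\in\cE^c\colon u_j(x)=r_i\text{ whenever }x\in\{0,1\},\ \me_j(x)=\mv_i\},\\
\cV\coloneqq\{U\in\cB\colon u_j\in H^1(0,1)\text{ for all }j\}.
\end{gather*}
Thus $\cB$ is the space of continuous functions on the graph. The inner product and norm of $\cH$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The norm $\|\cdot\|_\infty$ of $L^\infty(\Lambda,\mu)$ is the maximum norm on $\cE^c$ and $\cB$. The operator
\[
\cA U\coloneqq\big(((c_ju_j')'-p_ju_j)_{j=1}^m,\;Mr+Ku\big),\qquad
D(\cA)\coloneqq\{U\in\cV\colon u_j\in H^2(0,1)\text{ for all }j\},
\]
is described by the following form, where $U=(u,r)$ and $V=(v,z)$ belong to $\cV$:
\begin{equation}\label{eq:form}
\ea(U,V)\coloneqq\sum_{j}\mu_j\int_0^1(c_ju_j'v_j'+p_ju_jv_j)\,dx
+\sum_{i<k}b_{ik}(r_i-r_k)(z_i-z_k)+\sum_i\kappa_ir_iz_i .
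\end{equation}

\begin{prop}\label{prop:form}
The norm $\|U\|_\cV\coloneqq\ea(U,U)^{1/2}$ is equivalent to $\sum_j\|u_j\|_{H^1}$ and makes $\cV$ a Hilbert space, which embeds compactly and densely in $\cB$ and in $\cH$. The self-adjoint operator on $\cH$ defined by $\ea$ is $-\cA$. For $U\in\cV$ and $x,y$ in the same edge,
\begin{equation}\label{eq:sobolev}
\|U\|_\infty^2\lesssim\|U\|\,\|U\|_\cV,\qquad
|U(x)-U(y)|\lesssim|x-y|^{1/2}\|U\|_\cV .
\end{equation}
\end{prop}

\begin{proof}
See Appendix \ref{app:form}.
\end{proof}

\subsection{Smoothing estimates}

By Proposition \ref{prop:form}, $\cH$ has an orthonormal basis $(e_l)$ with $\cA e_l=-\lambda_le_l$ and $\lambda_l>0$. We regard $\cH$ as a subspace of the dual $\cV'$. The squared norms of $\cV$ and $\cV'$ are then $\sum_l\lambda_l^{\pm1}\langle\cdot,e_l\rangle^2$. The semigroup generated by $\cA$ is
\[
S(t)U=\sum_l\mathrm e^{-\lambda_lt}\langle U,e_l\rangle e_l ,
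\]
and this formula defines it on $\cV'$ as well. Since $\lambda^a\mathrm e^{-\lambda t}\le t^{-a}$ for $0\le a\le1$, it is contractive on $\cH$ and
\begin{equation}\label{eq:spectral}
\|S(t)\|_{\cV'\to\cH}\le t^{-1/2},\qquad
\|S(t)\|_{\cH\to\cV}\le t^{-1/2},\qquad
\|\cA S(t)\|_{\cH\to\cH}\le t^{-1}.
\end{equation}
Together with \eqref{eq:sobolev} and $S(t)=S(t/2)S(t/2)$ this gives
\begin{equation}\label{eq:smooth}
\|S(t)\|_{\cH\to\cB}\lesssim t^{-1/4},\qquad
\|S(t)\|_{\cV'\to\cB}\lesssim t^{-3/4},\qquad t>0 .
\end{equation}
For $t>0$ and $x\in\Lambda$ the Riesz theorem now provides $k_t(x)\in\cH$ with
\begin{equation}\label{eq:kernel}
(S(t)U)(x)=\langle k_t(x),U\rangle\quad(U\in\cH),\qquad
\|k_t(x)\|\lesssim t^{-1/4}.
\end{equation}
Set $\theta(t)\coloneqq t^{-3/4}$ for $t>0$, and let $k_t(x)\coloneqq0$ and $\theta(t)\coloneqq0$ for $t\le0$.

\begin{lemma}\label{lem:kernel}
Let $t,t'\in\R$, let $x,y$ lie in the same edge, and put $\delta\coloneqq|t-t'|+|x-y|$. Then
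\[
\|k_{t'}(y)-k_t(x)\|^2\lesssim\delta^{1/4}\big(\theta(t)+\theta(t')\big).
\]
\end{lemma}

\begin{proof}
We may assume $t\le t'$ and $t'>0$. If $t\le0$, then $t'\le\delta$, and the claim follows from \eqref{eq:kernel}. Let $t>0$. By \eqref{eq:sobolev}--\eqref{eq:smooth} and $|x-y|^2\le\delta$,
\begin{align*}
\|k_t(y)-k_t(x)\|&\lesssim|x-y|^{1/2}t^{-1/2}\le t^{-1/4}(\delta/t)^{1/4},\\
\|k_{t'}(y)-k_t(y)\|&\le\|S(t/2)\|_{\cH\to\cB}\int_{t/2}^{t'-t/2}\|\cA S(s)\|_{\cH\to\cH}\,ds
\lesssim t^{-1/4}(\delta/t).
\end{align*}
Using these bounds if $\delta\le t$, and \eqref{eq:kernel} if $\delta>t$, we get $\|k_{t'}(y)-k_t(x)\|\lesssim t^{-1/4}(\delta/t)^{1/8}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two estimates for the inhomogeneous heat equation}\label{sec:linear}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the notation
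\[
S*\phi(t)\coloneqq\int_0^tS(t-s)\phi(s)\,ds,\qquad
\tn{Y}_t\coloneqq\sup_{0\le s\le t}\|Y(s)\|_\infty .
\]
The first estimate is a deterministic maximum principle.

\begin{lemma}\label{lem:max}
Let $\xi\in\cE^c$, $\phi\in L^2(0,t;\cH)$, $Y=S(\cdot)\xi+S*\phi$ and $\rho\ge\|\xi\|_\infty$. If $Y\phi\le0$ almost everywhere on the set $\{|Y|>\rho\}\subset(0,t)\times\Lambda$, then $\tn{Y}_t\le\rho$.
\end{lemma}

\begin{proof}
Let $y_l$ and $\phi_l$ be the coefficients of $S*\phi$ and $\phi$ in the basis $(e_l)$. Then $\dot y_l=-\lambda_ly_l+\phi_l$, and Young's convolution inequality gives $\|\lambda_ly_l\|_{L^2(0,t)}\le\|\phi_l\|_{L^2(0,t)}$. Summing the squares we find that $S*\phi\in L^2(0,t;D(\cA))\cap H^1(0,t;\cH)$. Hence $Y\colon[0,t]\to\cH$ is continuous and locally absolutely continuous on $(0,t]$, and at almost every time $Y\in D(\cA)$ and $\dot Y=\cA Y+\phi$.

If $U\in\cV$, then $V=(U-\rho)^+\in\cV$, and every term in \eqref{eq:form} is nonnegative. Therefore
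\[
\frac12\frac{d}{ds}\|(Y-\rho)^+\|^2=-\ea\big(Y,(Y-\rho)^+\big)+\langle\phi,(Y-\rho)^+\rangle\le0
\]
almost everywhere. As $(Y(0)-\rho)^+=0$, we obtain $Y\le\rho$. The same argument applies to $-Y$.
\end{proof}

Taking $\phi=0$ and using \eqref{eq:smooth}, we see that
\begin{equation}\label{eq:orbit}
S(\cdot)\xi\in C((0,T];\cB)\quad\text{and}\quad
\tn{S(\cdot)\xi}_T\le\|\xi\|_\infty\qquad\text{for }\xi\in\cE^c .
\end{equation}

Let $(\Omega,\mathscr F,(\mathscr F_t)_{t\in[0,T]},\PP)$ be a filtered probability space with the usual conditions, and let $\cW=(w_1,\dots,w_m,\beta_1,\dots,\beta_n)$ be a cylindrical $(\mathscr F_t)$-Wiener process in $\cH$. A \emph{process} is always jointly measurable and adapted; inside integrals it may be replaced by a progressively measurable modification. We need four textbook facts, for which see \cite[Ch.~4]{DPZ14} and \cite[Chs.~I, IV]{RY99}. In them $p\ge2$, and $H$, $H_x$ are $\cH$-valued processes.
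\begin{enumerate}[(a)]
\item \emph{Burkholder's inequality:} $\E\big|\int_0^T\langle H,d\cW\rangle\big|^p\le C_p\,\E\big(\int_0^T\|H\|^2ds\big)^{p/2}$.
\item \emph{Stochastic Fubini theorem:} the It\^o integral of a jointly measurable family $(H_x)_{x\in\Lambda}$ commutes with integration in $x$ if $\int_\Lambda(\E\int_0^T\|H_x\|^2ds)^{1/2}\mu(dx)<\infty$.
\item \emph{Locality:} two It\^o integrals agree almost surely on any event on which their integrands agree.
\item \emph{Kolmogorov's criterion:} if a real random field $Z$ on a compact rectangle $Q\subset\R^2$ vanishes at one point and $\E|Z(z)-Z(z')|^p\le L|z-z'|^\alpha$ with $\alpha>2$, then it has a continuous modification, and $\E\sup_Q|Z|^p\le C_{Q,p,\alpha}L$ for this modification.
\end{enumerate}
We identify $\psi\in L^\infty(\Lambda)$ with the operator of multiplication by $\psi$ on $\cH$. By \eqref{eq:kernel} and Parseval's identity, the Hilbert--Schmidt norm of $S(t)\psi$ satisfies
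\[
\|S(t)\psi\|_{\mathrm{HS}}^2=\int_\Lambda\|\psi k_t(x)\|^2\mu(dx)\lesssim t^{-1/2}\|\psi\|_\infty^2 .
\]
If $\psi$ is an $\cH$-valued process and $\int_0^T\|\psi(s)\|_\infty^p\,ds<\infty$ almost surely for some $p>4$, then
\[
S\diamond\psi(t)\coloneqq\int_0^tS(t-s)\psi(s)\,d\cW(s)
\]
is thus an ordinary It\^o integral in $\cH$.

\begin{lemma}\label{lem:conv}
Let $p>16$. Let $\phi$ and $\psi$ be processes with values in $\cV'$ and $\cH$, respectively, for which the right-hand side of \eqref{eq:conv} is finite at $t=T$. Then $S*\phi$ and a modification of $S\diamond\psi$ have paths in $C([0,T];\cB)$, and
\begin{equation}\label{eq:conv}
\E\tn{S*\phi+S\diamond\psi}_t^p\lesssim
\E\int_0^t\big(\|\phi(s)\|_{\cV'}^p+\|\psi(s)\|_\infty^p\big)\,ds,\qquad 0\le t\le T .
\end{equation}
\end{lemma}

\begin{proof}
It is enough to take $t=T$, since we can multiply $\phi$ and $\psi$ by $\mathbf 1_{[0,t]}$. Note that $\theta$ belongs to $L^{p/(p-2)}(0,T)$, and hence to $L^{p/(p-1)}(0,T)$.

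Extend $\phi$ by zero, so that $S*\phi(t)=\int_0^TS(s)\phi(t-s)\,ds$. By \eqref{eq:smooth} and H\"older's inequality this integral converges in $\cB$, and its norm is $\lesssim\|\phi\|_{L^p(\R;\cV')}$. It is continuous in $t$ because translations are continuous in $L^p(\R;\cV')$.

For the stochastic term consider the real random field
\[
Z(t,x)\coloneqq\int_0^T\langle\psi(s)k_{t-s}(x),d\cW(s)\rangle,\qquad(t,x)\in[0,T]\times\Lambda,
\]
which vanishes at $t=0$. For $x,y$ in the same edge, (a), Lemma \ref{lem:kernel} and H\"older's inequality give
\begin{align*}
\E|Z(t',y)-Z(t,x)|^p
&\lesssim\delta^{p/8}\,\E\Big(\int_0^T\big(\theta(t-s)+\theta(t'-s)\big)\|\psi(s)\|_\infty^2\,ds\Big)^{p/2}\\
&\lesssim\delta^{p/8}\,\E\int_0^T\|\psi(s)\|_\infty^p\,ds .
\end{align*}
Since $p/8>2$, (d) yields a continuous modification with the required bound on each rectangle $[0,T]\times\me_j$. If $x$ is an endpoint of an edge and is attached to $\mv_i$, then $k_t(x)=k_t(\mv_i)$, because $S(t)\cH\subset\cB$. So the modifications on the edges meeting in a vertex agree there almost surely, at all rational times and hence at all times. They therefore define a modification of $Z$ with paths in $C([0,T];\cB)$.

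Finally, $\int_\Lambda V(x)k_t(x)\,\mu(dx)=S(t)V$ for $V\in\cH$ and $t>0$, as $S(t)$ is symmetric. By (b),
\[
\langle Z(t,\cdot),V\rangle=\int_0^t\langle\psi(s)S(t-s)V,d\cW(s)\rangle=\langle S\diamond\psi(t),V\rangle
\]
almost surely. Taking $V=e_l$ shows that $Z$ is a modification of $S\diamond\psi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The stochastic reaction-diffusion system}\label{sec:srde}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Preparations}

We combine the nonlinearities of \eqref{eq:net} into two functions
\[
f,\sigma\colon[0,T]\times\Omega\times\Lambda\times\R\to\R,\qquad
(f,\sigma)\coloneqq\begin{cases}(f_j,h_j)&\text{on }\me_j,\\(0,g_i)&\text{in }\mv_i.\end{cases}
\]
Only the last variable will be displayed. For a process $X$, the symbol $f(X)$ stands for $(t,\omega,x)\mapsto f(t,\omega,x,X(t,\omega)(x))$, and similarly for $\sigma(X)$.

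\begin{assum}\label{as:nonlin}
The functions $f$ and $\sigma$ are jointly measurable, and for fixed $t$ they are $\mathscr F_t\otimes\mathrm{Borel}(\Lambda\times\R)$-measurable. There are positive constants $R$, $c$ and $L_N$, $N\in\mathbb N$, such that for all $(t,\omega,x)$
\begin{enumerate}[(1)]
\item $|f(\eta)|\le L_N$ and $|f(\eta)-f(\eta')|+|\sigma(\eta)-\sigma(\eta')|\le L_N|\eta-\eta'|$ if $|\eta|,|\eta'|\le N$;
\item $\eta f(\eta)\le0$ if $|\eta|\ge R$;
\item $|\sigma(\eta)|\le c(1+|\eta|)$ for all $\eta\in\R$.
\end{enumerate}
\end{assum}

\begin{rem}\label{rem:poly}
In \cite{KS21} the coefficients are measurable and adapted in the above sense, and
\[
f_j(\eta)=-a_j\eta^{\nu_j}+\sum_{l=0}^{\nu_j-1}a_{j,l}\eta^l,\qquad
0<a\le a_j(t,\omega,x)\le b,\quad|a_{j,l}(t,\omega,x)|\le b,
\]
with $\nu_j$ odd and constants $a,b$. The $g_i$ and $h_j$ are locally Lipschitz in $\eta$, uniformly in the other variables, and bounded in modulus by $c(1+|\eta|)^{\nu_{\min}/\nu_{\max}}$. Then (1) and (3) are clear. For $|\eta|\ge1$ we have $\eta f_j(\eta)\le|\eta|^{\nu_j}(\nu_jb-a|\eta|)$, so (2) holds with $R=\nu_{\max}b/a$.
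\end{rem}

The first order term is defined by integration by parts. For $U=(u,r)\in\cE^c$ and $V=(v,z)\in\cV$ let
\[
\langle\cD U,V\rangle\coloneqq\sum_{j=1}^m\mu_j\Big(\big[d_ju_jv_j\big]_0^1-\int_0^1u_j(d_jv_j)'\,dx\Big).
\]
Then $\cD U=((d_ju_j')_{j=1}^m,0)$ if all $u_j$ are in $C^1[0,1]$, and Proposition \ref{prop:form} gives
\begin{equation}\label{eq:D}
\|\cD U\|_{\cV'}\lesssim\|U\|_\infty,\qquad U\in\cE^c .
\end{equation}

\begin{defi}\label{defi:mild}
A \emph{mild solution} of \eqref{eq:net} is an $\cE^c$-valued process $(X(t))_{t\in[0,T]}$, almost all of whose paths are bounded and continuous on $(0,T]$, such that for each $t\in[0,T]$, almost surely,
\begin{equation}\label{eq:mild}
X(t)=S(t)\xi+S*\big(f(X)+\cD X\big)(t)+S\diamond\sigma(X)(t).
\end{equation}
\end{defi}

\subsection{Main results}

\begin{theo}\label{theo:main}
Let Assumptions \ref{as:lin} and \ref{as:nonlin} hold, and let $\xi\colon\Omega\to\cE^c$ be $\mathscr F_0$-measurable. Then \eqref{eq:net} has a mild solution $X$, unique up to indistinguishability. The paths of $X-S(\cdot)\xi$ lie in $C([0,T];\cB)$. For every $q\in(0,\infty)$ there is a constant $C_q$, independent of $\xi$, such that
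\begin{equation}\label{eq:moment}
\E\sup_{0\le t\le T}\|X(t)\|_\infty^q\le C_q\,\E(1+\|\xi\|_\infty)^q .
\end{equation}
\end{theo}

\begin{proof}
Put $\zeta\coloneqq1+\|\xi\|_\infty$. In Steps 1--4 we fix $p>16$, assume that $\E\zeta^p<\infty$, and prove the theorem with $q=p$. Step 5 removes this restriction.

\smallskip
\emph{Step 1: the truncated equation.}
For an integer $N\ge R$ let $\pi_N$ be the nearest point projection of $\R$ onto $[-N,N]$, and put $f_N(\eta)\coloneqq f(\pi_N\eta)$, $\sigma_N(\eta)\coloneqq\sigma(\pi_N\eta)$. These functions are bounded and globally Lipschitz, and they satisfy (2) and (3) with the same $R$ and $c$. Let $\Psi X$ be the right-hand side of \eqref{eq:mild} with $f_N,\sigma_N$ in place of $f,\sigma$. The processes $X$ with $X-S(\cdot)\xi\in L^p(\Omega;C([0,T];\cB))$ form a complete metric space with distance $(\E\tn{X-\tilde X}_T^p)^{1/p}$. By \eqref{eq:orbit}, \eqref{eq:D} and Lemma \ref{lem:conv}, $\Psi$ maps this space into itself, and
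\[
\E\tn{\Psi X-\Psi\tilde X}_t^p\le C_N\int_0^t\E\tn{X-\tilde X}_s^p\,ds .
\]
By iteration, $\Psi^l$ has Lipschitz constant at most $((C_NT)^l/l!)^{1/p}$, which is less than $1$ for large $l$. Hence $\Psi$ has a fixed point $X_N$.

\smallskip
\emph{Step 2: a bound independent of $N$.}
Write $X_N=Y+Z$ with
\[
Y\coloneqq S(\cdot)\xi+S*f_N(X_N),\qquad Z\coloneqq S*\cD X_N+S\diamond\sigma_N(X_N).
\]
Fix a path and a time $t$, and let $\rho\coloneqq\|\xi\|_\infty+R+\tn{Z}_t$. At a point of $(0,t)\times\Lambda$ where $Y>\rho$ we have $X_N>R$, so $f_N(X_N)\le0$. Likewise $f_N(X_N)\ge0$ where $Y<-\rho$. Lemma \ref{lem:max} gives $\tn{Y}_t\le\rho$, whence
\[
\tn{X_N}_t\le\|\xi\|_\infty+R+2\tn{Z}_t .
\]
We estimate $Z$ by Lemma \ref{lem:conv}, using \eqref{eq:D} and (3), and obtain
\[
\E\tn{X_N}_t^p\lesssim\E\zeta^p+\int_0^t\E\tn{X_N}_s^p\,ds .
\]
The left-hand side is finite by Step 1, so Gronwall's lemma yields
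\begin{equation}\label{eq:uniform}
\sup_N\E\tn{X_N}_T^p\lesssim\E\zeta^p .
\end{equation}

\smallskip
\emph{Step 3: uniqueness.}
Let $X$ and $\tilde X$ be mild solutions, starting from $\xi$, of two equations whose nonlinearities both coincide with $f,\sigma$ for $|\eta|\le N$. Let $\chi(t)$ be the indicator of the event $\{\tn{X}_t\le N,\ \tn{\tilde X}_t\le N\}$. We claim that
\begin{equation}\label{eq:local}
X=\tilde X\quad\text{almost surely on }\{\chi(T)=1\}.
\end{equation}
Put $\Delta\coloneqq X-\tilde X$. The process $\chi$ is nonincreasing. By locality, almost surely on $\{\chi(t)=1\}$,
\[
\Delta(t)=S*\big[\chi\cdot\big(f(X)-f(\tilde X)+\cD\Delta\big)\big](t)
+S\diamond\big[\chi\cdot\big(\sigma(X)-\sigma(\tilde X)\big)\big](t).
\]
By Lemma \ref{lem:conv}, \eqref{eq:D} and (1), the function $\varphi(t)\coloneqq\E[\chi(t)\|\Delta(t)\|_\infty^p]\le(2N)^p$ satisfies $\varphi(t)\le C_N\int_0^t\varphi(s)\,ds$. So $\varphi=0$, and \eqref{eq:local} follows by continuity of the paths. Since mild solutions have bounded paths, letting $N\to\infty$ in \eqref{eq:local} proves uniqueness for \eqref{eq:net}.

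\smallskip
\emph{Step 4: existence.}
Let $\Omega_N$ be the event that $\tn{X_l}_T\le l$ and $\tn{X_{l+1}}_T\le l$ for all $l\ge N$. By \eqref{eq:uniform} and Markov's inequality,
\[
\PP(\Omega\setminus\Omega_N)\lesssim\E\zeta^p\sum_{l\ge N}l^{-p}\longrightarrow0\qquad(N\to\infty).
\]
By \eqref{eq:local}, $X_N=X_{N+1}=\cdots$ almost surely on $\Omega_N$. Thus the sequence $(X_N)$ is almost surely eventually constant. Its limit $X$ is a process, and $X-S(\cdot)\xi$ has paths in $C([0,T];\cB)$. On $\Omega_N$ we have $X=X_N$, $f(X)=f_N(X_N)$ and $\sigma(X)=\sigma_N(X_N)$, so $X$ satisfies \eqref{eq:mild} by locality. Fatou's lemma and \eqref{eq:uniform} give $\E\tn{X}_T^p\lesssim\E\zeta^p$.

\smallskip
\emph{Step 5: general initial values and exponents.}
Let $q\ge0$ be such that $\E\zeta^q<\infty$; the choice $q=0$ is always possible. Take $p\coloneqq q+17$ and define an equivalent probability measure by
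\[
d\mathbb Q\coloneqq\frac{\zeta^{q-p}}{\E\zeta^{q-p}}\,d\PP .
\]
The density is $\mathscr F_0$-measurable, so $\cW$ is also a cylindrical $(\mathscr F_t)$-Wiener process under $\mathbb Q$. It\^o integrals are limits in probability of elementary integrals and are therefore the same under both measures. The same then holds for mild solutions. As $\zeta\in L^p(\mathbb Q)$, Steps 1--4 apply under $\mathbb Q$, with constants that do not depend on the measure. They give existence, uniqueness, the regularity of the paths, and
\[
\E\big[\zeta^{q-p}\tn{X}_T^p\big]\lesssim\E\zeta^q .
\]
Distinguishing the cases $\tn{X}_T\le\zeta$ and $\tn{X}_T>\zeta$, we see that $\tn{X}_T^q\le\zeta^q+\zeta^{q-p}\tn{X}_T^p$. This proves \eqref{eq:moment}.
\end{proof}

By Remark \ref{rem:poly} and Appendix \ref{app:compare}, the next statement contains \cite[Thms.~4.7, 4.8, 4.10, 4.11 and Rem.~4.12]{KS21}.

\begin{cor}\label{cor:KS}
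Let Assumptions \ref{as:lin} and \ref{as:nonlin} hold, let $1\le q<\infty$ and $\xi\in L^q(\Omega,\mathscr F_0,\PP;\cE^c)$. Then \eqref{eq:net} has exactly one mild solution in $L^q\big(\Omega;C((0,T];\cE^c)\cap L^\infty(0,T;\cE^c)\big)$, and it belongs to
\[
L^q\big(\Omega;C((0,T];\cB)\cap L^\infty(0,T;\cB)\big).
\]
If $\xi\in\cB$ almost surely, it belongs to $L^q(\Omega;C([0,T];\cB))$.
\end{cor}

\begin{proof}
By \eqref{eq:orbit}, $\xi\mapsto S(\cdot)\xi$ is a bounded linear map from $\cE^c$ to $C((0,T];\cB)\cap L^\infty(0,T;\cB)$. It sends $\cV$ into $C([0,T];\cV)$, by the series defining $S$. By density it sends $\cB$ into $C([0,T];\cB)$. All claims now follow from Theorem \ref{theo:main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proof of Proposition \ref{prop:form}}\label{app:form}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

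For $v\in H^1(0,1)$ the fundamental theorem of calculus and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:oned}
v(x)^2\le\|v\|_{L^2}^2+2\|v\|_{L^2}\|v'\|_{L^2},\qquad
|v(x)-v(y)|\le|x-y|^{1/2}\|v'\|_{L^2}.
\end{equation}
Let $U=(u,r)\in\cV$. Each $r_i$ is an endpoint value of some $u_j$, so $\ea(U,U)\lesssim\sum_j\|u_j\|_{H^1}^2$. Conversely, $\sum_j\|u_j'\|_{L^2}^2+|r|^2\lesssim\ea(U,U)$ because $c_j,\kappa_i>0$, and $|u_j|\le|r|+\|u_j'\|_{L^2}$. This proves the equivalence of norms and identifies $\cV$ with a closed subspace of $(H^1(0,1))^m$. Now \eqref{eq:sobolev} follows from \eqref{eq:oned}, and the embeddings are compact by the Arzel\`a--Ascoli theorem. Piecewise linear interpolation shows that $\cV$ is dense in $\cB$. It is dense in $\cH$ because it contains $(C_c^\infty(0,1))^m\times\{0\}$ as well as edgewise affine functions with arbitrary vertex values.

By the symmetry of $M$, the last two sums in \eqref{eq:form} add up to $-Mr\cdot z$. For $U\in D(\cA)$ and $V=(v,z)\in\cV$ we also have $\sum_j\mu_j[c_ju_j'v_j]_0^1=-Ku\cdot z$. Integration by parts therefore gives $\ea(U,V)=-\langle\cA U,V\rangle$. Conversely, let $U\in\cV$ be such that $\ea(U,\cdot)$ is continuous in the norm of $\cH$. Testing with smooth functions supported inside one edge shows that $c_ju_j'\in H^1(0,1)$. Hence $u_j\in H^2(0,1)$ for all $j$, that is, $U\in D(\cA)$. \qed

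%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with the Banach space formulation}\label{app:compare}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This appendix only matches definitions and is not used in the proof of Theorem \ref{theo:main}. In \cite{KS21} the integrals in \eqref{eq:mild} are formed in $\cE_p=L^p(\Lambda,\mu)$ for some $p\in[2,\infty)$, and the semigroup is the restriction of $S$ to $\cE_p$. The noise operator $\mathcal G$ of \cite{KS21} is multiplication by $\sigma(X)$, viewed through the natural embeddings as a map into an extrapolation space. Thus $S(t)\mathcal G=S(t)\sigma(X)$ for $t>0$. The first order term $\widetilde{\mathcal F}$ is the continuous extension of $U\mapsto((d_ju_j')_j,0)$ from $(C^1[0,1])^m\times\R^n$ to $\cE^c$, again with values in an extrapolation space. The bounded operators $S(t)\widetilde{\mathcal F},\,S(t)\cD\colon\cE^c\to\cH$ agree on a dense subspace, so they are equal. The two formulations therefore have the same integrands.

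Bochner and stochastic integrals commute with the embedding $\cE_p\hookrightarrow\cH$. Hence every solution in the sense of \cite{KS21} is one in the sense of Definition \ref{defi:mild}. For the converse we only have to see that, for a mild solution $X$, the integrals exist in $\cE_p$. The Bochner integrals even converge in $\cB$, by \eqref{eq:smooth}. For the stochastic integral we use two facts from \cite[Sec.~2]{vNVW08}. First, if $P\colon\cH\to\cE_p$ is linear and $|PV|\le g\|V\|$ for all $V\in\cH$, with $g\in\cE_p$, then $P$ is $\gamma$-radonifying and $\|P\|_{\gamma(\cH,\cE_p)}\le C_p\|g\|_{\cE_p}$. Second, $\cE_p$ being a UMD space of type $2$, a process with paths in $L^2(0,t;\gamma(\cH,\cE_p))$ is stochastically integrable in $\cE_p$. The first fact and \eqref{eq:smooth} give
\[
\|S(t-s)\sigma(X)(s)\|_{\gamma(\cH,\cE_p)}\lesssim(t-s)^{-1/4}\big(1+\tn{X}_T\big).
\]
This is square integrable over $s\in(0,t)$, so the second fact applies.

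\end{document}
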